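# Exterior products of cycles: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr gave sufficient conditions for an exterior product of two zero-cycles to have a nonzero higher cycle class or Abel–Jacobi class. We give a necessary and sufficient condition. It uses no conjecture, and it applies to arbitrary sums of products of cycles of any dimension. We also settle whether Kerr's "skew" quotient can be omitted from his theorem. It can whenever three explicit number fields have trivial intersection. In general it cannot, as we show by a counterexample on varieties over $\bar{\mathbb Q}$.

## 1. Previous work and new results

Let $k\subset\mathbb C$ be algebraically closed. Varieties are smooth and projective over $k$. Chow groups and cohomology have rational coefficients. Hodge structures are pure and polarizable, and $\operatorname{Ext}$ is taken in mixed Hodge structures.

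Fix finitely generated fields $K_1=k(S_1)$ and $K_2=k(S_2)$ in $\mathbb C$, algebraically independent over $k$. Their compositum is $k(S_1\times S_2)$. We study $V\times W$ for
$$V\in CH_{r_1}(Y_{1,K_1}),\qquad W\in CH_{r_2}(Y_{2,K_2}).$$
Field extension is injective on rational Chow groups, so vanishing may be tested over $\mathbb C$.

### 1.1 What was known

For zero-cycles of degree zero, Rosenschon and Saito [RS] proved $V\times W\ne0$ when $Y_1$ is a curve, $V$ is not defined over $k$, and $W$ is defined over $k$ with nonzero Albanese class. Kerr [K, Theorem 1′] extended this to higher-dimensional $Y_1$, when the spread of $V$ acts nontrivially on holomorphic forms.

Kerr's main result, Theorem 2′, concerns zero-cycles with $k=\bar{\mathbb Q}$. It assumes the generalized Hodge conjecture (GHC). Let $\mathcal L^\bullet$ be Lewis's filtration, and let $V\in\mathcal L^a$ have $cl^a(V)\neq0$. Then $V\times W\neq0$ if either

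* $W\in\mathcal L^b$ and $cl^b(W)\ne0$; or
* $W\in\mathcal L^{b+1}$, all $cl^i(W)$ vanish, and the image $\overline{AJ^b(W)^{tr}}$ of $AJ^b(W)^{tr}$ in a certain skew quotient is nonzero.

His Proposition in §4 avoids GHC by assuming the condition on holomorphic forms, prescribed transcendence degrees, and a null-homologous complete spread of $W$. He writes that he would have preferred to assume only $AJ^b(W)^{tr}\neq0$. His Remark 6(iii) achieves this under GHC when the relevant tensor products acquire no new Hodge coniveau.

The other work I know treats different situations: torsion cycles with a very general factor (Schoen, Schreieder), or vanishing when both cycles are defined over $\bar{\mathbb Q}$ (Gazaki–Love). To my knowledge Kerr's results remain the best in the present setting. This assessment is from memory, without a literature search.

### 1.2 Definitions

Every Hodge structure splits as $H=H^\circ\oplus H^+$. Here $H^+$ is the largest substructure contained in $F^1$, and $H^\circ$ is the sum of the simple substructures not contained in $F^1$. Morphisms respect this splitting.

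For $Z\in CH_r(Y_{k(S)})$, put
$$A^i=\big(H^{i+2r}(Y)(r)\big)^\circ,\qquad B^i=H^i(S)^\circ .$$
Section 2 constructs classes, linear in $Z$,
$$c_i(Z)\in\operatorname{Hom}(A^i,B^i),\qquad e_i(Z)\in\operatorname{Ext}^1(A^{i+1},B^i).$$
We write $\rho(Z)$ for the whole collection. Subscripts $1,2$ on $A^i,B^i$ refer to the two factors.

For zero-cycles, these are Kerr's $cl^i$ and $(AJ^i)^{tr}$ with coniveau on $S$ replaced by Hodge coniveau (§4.3). In particular, $c_i(Z)\neq0$ means exactly that the spread acts nontrivially on holomorphic $i$-forms.

Let $R_H$ be the centre of $\operatorname{End}(H)$, a product of number fields. The group $\Gamma=\operatorname{Aut}(\mathbb C)$ acts on the finite set $\Sigma(H)=\operatorname{Hom}_{\rm alg}(R_H,\mathbb C)$. There is an eigenspace decomposition $H_{\mathbb C}=\bigoplus_{\alpha\in\Sigma(H)}H_\alpha$. Put
$$m(\alpha)=\min\{p: H_\alpha^{p,q}\neq0\text{ for some }q\}.$$
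Let $F(H)$ be the Galois number field generated by all the $\alpha(R_H)$.

**Definition.** Elements $\gamma\in\Sigma(H)$ and $\alpha\in\Sigma(H')$ are *linked*, written $\gamma\sim\alpha$, if
$$m(\sigma\gamma)+m(\sigma\alpha)\le0\quad\text{for some }\sigma\in\Gamma.$$

For zero-cycles, this says that some simultaneous conjugates of the two eigenspaces both contain nonzero holomorphic forms.

After tensoring with $\mathbb C$ over $\mathbb Q$, a class $c\in\operatorname{Hom}(C',C)$ has eigencomponents $c_\gamma$, with $\gamma\in\Sigma(C)$. A class $e\in\operatorname{Ext}^n(A,B)$ has eigencomponents $e_{\alpha\beta}$, with $(\alpha,\beta)\in\Sigma(A)\times\Sigma(B)$. The *support* of a class is the set of indices of its nonzero components. It is $\Gamma$-stable.

### 1.3 New results

**Theorem A.** Let $Z=\sum_lV_l\times W_l$, with $V_l\in CH_{r_1}(Y_{1,K_1})$ and $W_l\in CH_{r_2}(Y_{2,K_2})$. Then $\rho(Z)=0$ **if and only if** the following hold for all $a,b$:

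* **(A1)** $\sum_l c_a(V_l)_\gamma\otimes c_b(W_l)_\beta=0$ whenever $\gamma\sim\beta$.
* **(A2)** $\sum_l c_a(V_l)_\gamma\otimes e_b(W_l)_{\alpha\beta}=0$ whenever $\gamma\sim\alpha$ and $\gamma\sim\beta$.
* **(A3)** Condition (A2) holds with the two factors exchanged.

If (A1) fails, then $c_{a+b}(Z)\ne0$. If (A2) or (A3) fails, then $e_{a+b}(Z)\ne0$. In each case $Z\neq0$ modulo rational equivalence.

The two links in (A2) may be realized by different elements of $\Gamma$.

**Corollary B.** Suppose $c_a(V)\ne0$. Then $V\times W\neq0$ if, for some $b$, one of the following holds:

1. $c_b(W)\neq0$.
2. $e_b(W)_{\alpha\beta}\ne0$ for some pair with $m(\alpha)\le0$ and $m(\beta)=0$.
3. $e_b(W)\neq0$ and $F(\operatorname{im}c_a(V))\cap F(A_2^{b+1})\cap F(B_2^b)=\mathbb Q$.

Moreover, suppose $F(A_1^a)=\mathbb Q$ and the classes $c_a(V_l)$ are linearly independent over $\mathbb Q$. Then $\sum V_l\times W_l=0$ forces $\rho(W_l)=0$ for every $l$.

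Cases 1 and 2 already imply Kerr's Theorems 1′ and 2′ and his Proposition (§4.3). Case 3 removes the skew quotient. Its field condition is automatic, for example, when $Y_1$ is a power of an elliptic curve without complex multiplication, whatever $Y_2,S_1,S_2$ may be.

The field condition cannot simply be dropped.

**Theorem C.** Let $k=\bar{\mathbb Q}$, and let $E$ be the elliptic curve $y^2=1-x^4$. There are an elliptic curve $D/k$ and a zero-cycle $W\in\mathcal L^2CH_0((E\times D)_{K_2})$, with $K_2\cong k(E)$, such that:

1. $W$ has a null-homologous complete spread, and $AJ^1(W)^{tr}\ne0$.
2. For every curve $Y_1/k$ of positive genus, every $p_0\in Y_1(k)$, and every $p\in Y_1(\mathbb C)\setminus Y_1(\overline{K_2})$,
$$([p]-[p_0])\times W=0\text{ in }CH_0\iff \operatorname{Jac}(Y_1)\text{ is isogenous to a power of }E.$$

Taking $Y_1=E$ shows that Kerr's preferred hypothesis is insufficient. When $\operatorname{Jac}(Y_1)$ has both $E$ and a non-isogenous simple factor, we obtain nonzero products covered by neither his theorem nor his Remark 6(iii).

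**Scope.** These three results are unconditional. I do not prove that $cl^i\ne0$ implies $c_i\neq0$. That implication follows from GHC, and it is the only use of GHC in recovering Theorem 2′. Section 6 shows separately that, under the usual conjectures, Theorem A gives the exact kernel on Chow groups of zero-cycles.

## 2. The invariants

We use the following standard properties of the Hodge realization [B, H].

* Each variety $X$ has an object $R\Gamma(X)\in D^b(\mathrm{MHS})$ with cohomology $H^*(X)$, satisfying the Künneth formula.
* A cycle $\mathcal Z\in CH^{\dim Y-r}(S\times Y)$ induces a morphism $R\Gamma(Y)(r)[2r]\to R\Gamma(S)$. This morphism is its Deligne class, and it is compatible with composition and exterior products.
* $\operatorname{Ext}^n=0$ for $n\geq2$. Hence there are splittings $R\Gamma(X)\cong\bigoplus H^i(X)[-i]$ inducing the identity on cohomology.

Fix such splittings. On $Y_1\times Y_2$ and $S_1\times S_2$, use the tensor products of the splittings of the factors.

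Consider objects $M=\bigoplus M^i[-i]$, with $M^i$ a Hodge structure of weight $i$. A morphism $f:M\to M'$ consists of components $c_i(f)\in\operatorname{Hom}(M^i,M'^i)$ and $e_i(f)\in\operatorname{Ext}^1(M^{i+1},M'^i)$. They compose by
$$c_i(gf)=c_i(g)c_i(f),\qquad e_i(gf)=c_i(g)e_i(f)+e_i(g)c_{i+1}(f).\tag{1}$$
In particular, the composite of two morphisms that vanish on cohomology is zero. For the realization of a null-homologous cycle, the $e_i$ are, up to sign, the Künneth components of its Abel–Jacobi class.

Let $\pi$ denote the projector onto $M^\circ=\bigoplus (M^i)^\circ[-i]$, and put $f^\circ=\pi f\pi$. Call $f$ *negligible* if it factors through an object $N$ of the above kind with $N^\circ=0$. This imitates the birational motives of Kahn and Sujatha. Call $M$ *effective* if all its Hodge types have $p,q\ge0$.

**Lemma 1.**

1. The morphism $f-f^\circ$ is negligible. Moreover, $f$ is negligible if and only if $f^\circ=0$.
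2. If $f_1,f_2$ have effective targets, then $(f_1\otimes f_2)^\circ=(f_1^\circ\otimes f_2^\circ)^\circ$.

*Proof.* The morphism $f-f^\circ=(1-\pi)f+\pi f(1-\pi)$ factors through $M'^+\oplus M^+$. If $f=f''f'$ factors through $N$ with $N^\circ=0$, then $\pi f''$ and $f'\pi$ vanish on cohomology. Hence $f^\circ=0$ by (1). This proves part 1.

If $g$ factors through such an $N$, and $h$ has effective target $M'$, then $g\otimes h$ factors through $N\otimes M'$. All Hodge types of this object have $p\geq1$, so $g\otimes h$ is negligible. Apply this to both terms of
$$f_1\otimes f_2-f_1^\circ\otimes f_2^\circ=(f_1-f_1^\circ)\otimes f_2+f_1^\circ\otimes(f_2-f_2^\circ).\qquad\square$$

Given $Z\in CH_r(Y_{k(S)})$, choose a *spread*, that is, a cycle $\mathcal Z$ on $S\times Y$ with generic fibre $Z$. Let $f$ be its realization, and define
$$\rho(Z)=f^\circ,\qquad c_i(Z)=c_i(f^\circ),\qquad e_i(Z)=e_i(f^\circ).$$

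**Lemma 2.** These classes depend only on the rational equivalence class of $Z$ and on the splittings. The $c_i(Z)$ do not depend on the splittings. Neither does $e_i(Z)$ if $c_i(Z)=c_{i+1}(Z)=0$.

*Proof.* By the localization sequence, two spreads differ by a cycle pushed forward from $T\times Y$, where $T$ is a resolution of a divisor in $S$. The realization of the difference factors through $R\Gamma(T)(-1)[-2]$, so it is negligible.

A change of splittings replaces $f$ by $ufv$, where $u,v$ induce the identity on cohomology. By (1), this fixes $c_i(f)$ and adds $e_i(u)c_{i+1}(f)+c_i(f)e_i(v)$ to $e_i(f)$. The maps $c_j(f)$ commute with $\pi$, which gives the last assertion. $\square$

In particular, the condition $\rho(Z)=0$ is independent of the splittings. A product of spreads is a spread of the product, so Lemma 1 gives
$$\rho(V\times W)=\big(\rho(V)\otimes\rho(W)\big)^\circ.\tag{2}$$

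## 3. The kernel in Hodge theory

**Proposition 3.** Let $A,B,C,C'$ be Hodge structures, and let $n\in\{0,1\}$. Consider the map
$$\mu:\operatorname{Hom}(C',C)\otimes\operatorname{Ext}^n(A,B)\longrightarrow\operatorname{Ext}^n\big((C'\otimes A)^\circ,(C\otimes B)^\circ\big)$$
given by tensor product, restriction and projection. Call a triple $(\gamma,\alpha,\beta)\in\Sigma(C)\times\Sigma(A)\times\Sigma(B)$ *good* if $\gamma\sim\alpha$ and $\gamma\sim\beta$. Then $(\ker\mu)\otimes\mathbb C$ is the sum of the eigenspaces of the triples that are not good.

*Proof.* Let $G$ be the Mumford–Tate group of $A\oplus B\oplus C\oplus C'$. It is a connected reductive group over $\mathbb Q$. In tensor constructions, its subrepresentations are the Hodge substructures, and its equivariant maps are the Hodge morphisms. The Hodge decomposition is the weight decomposition for a torus in $G_{\mathbb C}$. See [D, §3].

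Consequently the spaces $H_\alpha$ are the isotypic components of $H_{\mathbb C}$ under $G_{\mathbb C}$. All irreducible summands of $H_\alpha$ have the same Hodge types. An element $\sigma\in\Gamma$, acting semilinearly on $H_{\mathbb C}$, carries irreducible summands of $H_\alpha$ to irreducible summands of $H_{\sigma\alpha}$.

**Step 1: reduction to linear algebra.** Write $\underline{\operatorname{Hom}}$ for the Hodge structure of all linear maps. Put
$$P=\operatorname{Hom}(C',C)\otimes\underline{\operatorname{Hom}}(A,B)\ \subset\ \underline{\operatorname{Hom}}(C'\otimes A,C\otimes B).$$
Restriction and projection define a Hodge morphism
$$\mu_0:P\to\underline{\operatorname{Hom}}\big((C'\otimes A)^\circ,(C\otimes B)^\circ\big),$$
and $\mu=\operatorname{Ext}^n(\mathbb Q,\mu_0)$. The map $\mu_0$ is linear over $R=R_C\otimes R_A\otimes R_B$.

The set of good triples is $\Gamma$-stable, so its characteristic function is an idempotent $\varepsilon\in R$. It suffices to prove that $\ker\mu_0=(1-\varepsilon)P$. Indeed, $\mu_0|_{\varepsilon P}$ is then split injective by semisimplicity, so it stays injective after applying $\operatorname{Ext}^n(\mathbb Q,-)$.

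By $R$-linearity, we may treat separately each eigenspace
$$P_{\gamma\alpha\beta}=\operatorname{Hom}_{G_{\mathbb C}}(C'_{\mathbb C},C_\gamma)\otimes\operatorname{Hom}_{\mathbb C}(A_\alpha,B_\beta).$$

**Step 2: $\mu_0$ kills the eigenspace if the triple is not good.** Suppose $\gamma\not\sim\beta$. Then $\sum_\sigma C_{\sigma\gamma}\otimes B_{\sigma\beta}$ is the complexification of a Hodge substructure contained in $F^1$. Hence $C_\gamma\otimes B_\beta\subset(C\otimes B)^+_{\mathbb C}$, and the projection kills it.

Suppose $\gamma\not\sim\alpha$. In the same way, $C_\gamma\otimes A_\alpha\subset(C\otimes A)^+_{\mathbb C}$. An element $c\otimes u\in P_{\gamma\alpha\beta}$ factors through $c\otimes\mathrm{pr}_\alpha$, which is a complex linear combination of Hodge morphisms. The latter map therefore sends $(C'\otimes A)^\circ_{\mathbb C}$ into
$$(C\otimes A)^\circ_{\mathbb C}\cap(C_\gamma\otimes A_\alpha)=0.$$

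**Step 3: $\mu_0$ is injective on the eigenspace if the triple is good.** Let $0\ne\zeta\in P_{\gamma\alpha\beta}$. Decompose the four complex representations into irreducibles. Choose summands
$$U'\subset C'_{\mathbb C},\quad U\subset C_\gamma,\quad L\subset A_\alpha,\quad M\subset B_\beta$$
for which the block $U'\otimes L\to U\otimes M$ of $\zeta$ is nonzero. By Schur's lemma this block is $\theta\otimes u$, where $\theta:U'\to U$ is an equivariant isomorphism and $u:L\to M$ is a nonzero linear map.

Choose $\sigma$ with $m(\sigma\gamma)+m(\sigma\alpha)\le0$. Since $\sigma U'\cong\sigma U$, there are nonzero $x\in U'$ and $y\in L$ such that $\sigma(x\otimes y)$ has pure Hodge type $(p,q)$ with $p\le0$. Such a vector lies in $(C'\otimes A)^\circ_{\mathbb C}$. This subspace is stable under both $\Gamma$ and $G(\mathbb C)$. Therefore
$$gx\otimes gy\in(C'\otimes A)^\circ_{\mathbb C}\qquad\text{for all }g\in G(\mathbb C).\tag{3}$$

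Next choose $\tau$ with $m(\tau\gamma)+m(\tau\beta)\le0$. Use the chosen decompositions to regard $U^\vee$ and $M^\vee$ as subspaces of $C_{\mathbb C}^\vee$ and $B_{\mathbb C}^\vee$. There are nonzero $\lambda\in U^\vee$ and $\ell\in M^\vee$ such that $\tau(\lambda\otimes\ell)$ has pure type $(-p',-q')$ with $p'\le0$. This functional kills $F^1$, and hence kills $(C\otimes B)^+_{\mathbb C}$. The annihilator of the latter space is also stable under $\Gamma$ and $G(\mathbb C)$. Therefore
$$h\lambda\otimes h\ell\ \text{ kills }(C\otimes B)^+_{\mathbb C}\qquad\text{for all }h\in G(\mathbb C).\tag{4}$$

If $\mu_0(\zeta)=0$, then (3) and (4) give
$$\langle h\lambda,\theta(gx)\rangle\cdot\langle h\ell,u(gy)\rangle=0\qquad\text{for all }g,h\in G(\mathbb C).$$
The orbit of a nonzero vector spans an irreducible representation. So each factor is a nonzero regular function on $G_{\mathbb C}\times G_{\mathbb C}$. This variety is irreducible because $G$ is connected, and we have a contradiction. $\square$

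The last step adapts the classical argument that the Cartan product has no zero divisors.

## 4. The main theorem and its consequences

### 4.1 Proof of Theorem A

Expand (2) by the Künneth formula. Up to signs depending only on the degrees, the blocks of $\rho(Z)$ with target $(B_1^a\otimes B_2^b)^\circ$ are the following.

| Source | Block |
|---|---|
| $(A_1^a\otimes A_2^b)^\circ$ | $\mu\big(\sum_l c_a(V_l)\otimes c_b(W_l)\big)$ |
| $(A_1^a\otimes A_2^{b+1})^\circ$ | $\mu\big(\sum_l c_a(V_l)\otimes e_b(W_l)\big)$ |
| $(A_1^{a+1}\otimes A_2^b)^\circ$ | $\mu\big(\sum_l c_b(W_l)\otimes e_a(V_l)\big)$, with factors exchanged |

The remaining term $e_a\otimes e_b$ lies in $\operatorname{Ext}^2=0$. The first row belongs to $c_{a+b}(Z)$, and the other two belong to $e_{a+b}(Z)$. Distinct blocks cannot cancel, so $\rho(Z)=0$ exactly when every block vanishes.

By Proposition 3, the vanishing of the last two rows is (A2) and (A3).

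For the first row, a nonzero $(\alpha,\beta)$-component of a Hodge morphism forces $A_\alpha$ and $B_\beta$ to have the same irreducible type. Then $m(\sigma\alpha)=m(\sigma\beta)$ for all $\sigma$, so $\gamma\sim\alpha$ is equivalent to $\gamma\sim\beta$. Proposition 3 with $n=0$ now gives (A1). $\square$

### 4.2 Proof of Corollary B

If $H=H^\circ$, every element of $\Sigma(H)$ has a conjugate with $m\le0$. Otherwise its orbit would define a nonzero substructure contained in $F^1$. If $H$ is also effective, that conjugate has $m=0$.

We may therefore choose $\gamma$ in the support of $c_a(V)$ with $m(\gamma)=0$.

In case 1, choose $\beta$ in the support of $c_b(W)$ with $m(\beta)=0$. Then (A1) fails. In case 2, $\gamma$ is linked to both $\alpha$ and $\beta$, so (A2) fails.

In case 3, put $I=\operatorname{im}c_a(V)$. The algebra $R_H$ is the product of the centres attached to the distinct simple constituents of $H$. Hence the support of $c_a(V)$ is identified with $\Sigma(I)$, and $F(I)\subset F(A_1^a)$.

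Let $\Gamma_I,\Gamma_A,\Gamma_B$ be the normal subgroups of $\Gamma$ fixing the three fields in the statement pointwise. By Galois theory, the hypothesis says that $\Gamma=\Gamma_I\Gamma_A\Gamma_B$.

Choose $(\alpha,\beta)$ in the support of $e_b(W)$ with $m(\alpha)\le0$. Then $\gamma\sim\alpha$. Choose $\tau$ with $m(\tau\beta)=0$, and write $\tau=\tau_I\tau_A\tau_B$. The pair
$$\tau_A(\alpha,\beta)=(\alpha,\tau_A\beta)$$
is also in the support. Since $\tau_I\gamma=\gamma$ and $\tau_I\tau_A\beta=\tau\beta$, we have $\gamma\sim\tau_A\beta$. So (A2) fails.

Finally, suppose $F(A_1^a)=\mathbb Q$. Every $\gamma$ in the support of some $c_a(V_l)$ is then fixed by $\Gamma$ and has $m(\gamma)=0$. It is thus linked to every $\alpha$ and every $\beta$. If $\sum V_l\times W_l=0$, summing (A1) and (A2) over all eigenspaces gives $\sum c_a(V_l)\otimes\rho(W_l)=0$. Linear independence gives $\rho(W_l)=0$ for every $l$. $\square$

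### 4.3 Recovering Kerr's theorems

Take $k=\bar{\mathbb Q}$ and $r=0$. We compare our invariants with those of [K, §2.4]. Kerr passes to a limit over fields of definition. This cannot kill our classes, because pullback along a dominant morphism $S'\to S$ is a split injection of Hodge structures.

Kerr's $cl^i(Z)$ is the map $H^i(Y)\to H^i(S)/N^1$ induced by a spread, where $N^1$ denotes coniveau. Since $N^1H^i(S)\subset H^i(S)^+$, it projects to $c_i(Z)$. Under GHC this inclusion is an equality, so $cl^i(Z)\ne0$ if and only if $c_i(Z)\neq0$.

Suppose $Z\in\mathcal L^{b+1}$ and $cl^{b+1}(Z)=0$. Then $c_b(Z)=c_{b+1}(Z)=0$. Kerr's $AJ^b(Z)$ is the extension component of
$$R\Gamma(Y)\to R\Gamma(S)\to R\Gamma(U)$$
for small open $U\subset S$. Restricting to $A^{b+1}$ gives his class
$$AJ^b(Z)^{tr}\in\operatorname{Ext}^1(A^{b+1},H^b(S)/N^1).$$
By (1) and $c_{b+1}(Z)=0$, its image under $H^b(S)/N^1\to B^b$ is $e_b(Z)$, up to sign.

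The class $\overline{AJ^b(Z)^{tr}}$ is obtained by dividing $\underline{\operatorname{Hom}}(H^{b+1}(Y),H^b(S))$ by a substructure $SF_h$. Unwinding Kerr's definition, $SF_h$ is the largest substructure whose complexification has zero components in
$$\operatorname{Hom}(H^{b+1,0}(Y),H^{b,0}(S))\quad\text{and}\quad\operatorname{Hom}(H^{0,b+1}(Y),H^{0,b}(S)).$$
It contains the summands involving $H^{b+1}(Y)^+$ or $H^b(S)^+$. It also contains the substructure with complexification $\bigoplus_{\alpha\not\sim\beta}\operatorname{Hom}(A^{b+1}_\alpha,B^b_\beta)$.

Thus $\overline{AJ^b(W)^{tr}}\ne0$ forces the support of $e_b(W)$ to contain a linked pair. After conjugating, this pair has $m(\alpha)=m(\beta)=0$.

The two cases of Theorem 2′ therefore fall under cases 1 and 2 of Corollary B. Theorem A gives $c_{a+b}(V\times W)\ne0$ or $e_{a+b}(V\times W)\ne0$ respectively, so Kerr's invariants of the product are nonzero as well. His Proposition and Theorem 1′ assume $c_a(V)\neq0$ directly, and so follow from case 2 without GHC.

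## 5. Proof of Theorem C

We construct a one-cycle on a threefold and read it as a zero-cycle over the function field of a curve, in the spirit of Green–Griffiths–Paranjape. The period calculation is akin to B. Harris's for the Fermat quartic. The use of $G$-functions to exclude period relations follows André [A].

### 5.1 The cycle

Give $E$ the origin $o=(0,1)$. The automorphism $\iota(x,y)=(ix,y)$ multiplies $\omega=dx/y$ by $i$, and $\iota^2=-1$. The rational periods of $\omega$ form a line $\mathbb Q(i)\Omega$.

For rational $0<t<1$, let $D=D_t$ be the genus one curve
$$v^2=(1-u^2)(u^2-t^4).$$
Its branch points have cross-ratio $\big((1-t^2)/(1+t^2)\big)^2$. So its $j$-invariant is rational and tends to infinity as $t\to0$. Only finitely many rational $j$-invariants have complex multiplication. We take $t$ small enough that $D$ has none.

Let $\mathcal C\subset E\times E\times D$ be the closure of the curve
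$$x_1x_2=t,\qquad u=x_1^2,\qquad v=x_1^2y_1y_2 .$$
Let $n_1,n_2$ be negation on the first two factors. Let $n_3$ be $v\mapsto-v$, and let $J=\iota\times\iota\times1$. Define
$$\Pi=\tfrac18(1-n_1)(1-n_2)(1-J),\qquad \xi=\Pi\cdot\tfrac12(1-n_3)[\mathcal C].$$
Since $J^2=n_1n_2$, we have
$$n_1\xi=n_2\xi=n_3\xi=J\xi=-\xi.\tag{5}$$

The common $(-1)$-eigenspace of $n_1,n_2,n_3$ in cohomology is $H^1(E)\otimes H^1(E)\otimes H^1(D)$, which lies in degree 3. Hence $\xi$ is null-homologous, and $AJ(\xi)$ lies in the intermediate Jacobian of this summand.

Regard $\xi$ as a correspondence from $S_2=E$ to $Y_2=E\times D$. Choose $Q\in E(\mathbb C)\setminus E(k)$, and put
$$K_2=k(Q),\qquad W=\xi_*[Q].$$
Then $\xi$ is a spread of $W$. All $cl^i(W)$ and $AJ^0(W)$ vanish, so $W\in\mathcal L^2$.

Since $D$ and $E$ are not isogenous, $A_2^2=H^1(E)\otimes H^1(D)$. Also $B_2^1=H^1(E)$ and $N^1H^1(E)=0$. Up to sign, therefore,
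$$AJ^1(W)^{tr}=e_1(W)=AJ(\xi).$$

### 5.2 A period of $\xi$

Put $a_n=4^{-n}\binom{2n}{n}$ and
$$\Phi(t)=\sum_{n\ge0}\frac{a_n^2}{4n+1}\,t^{4n+1}.$$

**Lemma 4.** If $AJ(\xi)=0$ with rational coefficients, then $4\pi i\,\Phi(t)\in\mathbb Q(i)\Omega^2$.

*Proof.* The hypothesis gives a smooth rational 3-chain $\Theta$ with $\partial\Theta=\xi$, over which every closed form of type $(3,0)+(2,1)$ integrates to zero.

Using principal square roots, consider the annulus in $D$ given by
$$t^2<|u|<1,\qquad v=u\sqrt{1-u^2}\sqrt{1-t^4/u^2}.$$
For almost every $s\in(t^2,1)$, we can slice $\Theta$ over the circle $|u|=s$ in this annulus. Projecting the slice to $E\times E$ gives a rational 2-chain $T_s$.

The form $\omega_1\wedge\omega_2$ is closed and vanishes on complex curves. By Stokes's theorem, applied to the part of $\Theta$ between two slices, the number $I=\int_{T_s}\omega_1\wedge\omega_2$ is independent of $s$.

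Choose a bump function $\varphi$ on $(t^2,1)$ with integral 1. Extend $\eta=\varphi(|u|)\,d|u|$ by zero from the annulus to $D$. Then $\omega_1\wedge\omega_2\wedge\eta$ is closed and of type $(3,0)+(2,1)$. By Fubini's theorem its integral over $\Theta$ is $\pm I$. Hence $I=0$.

For signs $\epsilon=(\epsilon_1,\epsilon_2)$, let $\delta_\epsilon$ be the loop in $E\times E$ given by
$$|x_1|=\sqrt s,\qquad x_2=t/x_1,\qquad y_j=\epsilon_j\sqrt{1-x_j^4},$$
with $x_1$ running counterclockwise. The slice of $\mathcal C$ consists of the two loops with $\epsilon_1\epsilon_2=1$. The slice of $n_3\mathcal C$ consists of the other two. Thus
$$\partial T_s=\pm\,\Pi\cdot\tfrac12\sum_\epsilon\epsilon_1\epsilon_2\,\delta_\epsilon.$$

Each $\delta_\epsilon$ bounds a chain $\Delta_\epsilon$ in the corresponding bidisc $|x_1|,|x_2|<1$. On that bidisc,
$$\omega_j=\epsilon_j\,dz(x_j),\qquad z(x)=\sum_{n\ge0}\frac{a_nx^{4n+1}}{4n+1}.$$
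Stokes's theorem and termwise integration give
$$\int_{\Delta_\epsilon}\omega_1\wedge\omega_2=-\epsilon_1\epsilon_2\oint z(t/x)\,z'(x)\,dx=-2\pi i\,\epsilon_1\epsilon_2\,\Phi(t).$$

The operator $\Pi$ fixes $\omega_1\wedge\omega_2$. Hence the rational 2-cycle $T_s\mp\Pi\cdot\frac12\sum\epsilon_1\epsilon_2\Delta_\epsilon$ has period $\pm4\pi i\,\Phi(t)$. All rational periods of $\omega_1\wedge\omega_2$ lie in $\mathbb Q(i)\Omega^2$. $\square$

### 5.3 Choice of $t$

A series in $\mathbb Q[[t]]$ is a *$G$-function* if it satisfies a linear differential equation over $\mathbb Q(t)$, and both its $n$th coefficient and the common denominator of its first $n$ coefficients grow at most exponentially. We use the following theorem of D. and G. Chudnovsky [CC], which builds on work of Siegel, Galochkin and Bombieri; see also [A].

> Let $1,f_1,\dots,f_n\in\mathbb Q[[t]]$ be $G$-functions, linearly independent over $\mathbb Q(t)$, whose $\mathbb Q(t)$-span is stable under differentiation. For every sufficiently large integer $N$, their values at $1/N$ are linearly independent over $\mathbb Q$.

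The series $\Phi$ is hypergeometric and has bounded coefficients. Its coefficients up to degree $4n+1$ have a common denominator dividing $16^n\operatorname{lcm}(1,\dots,4n+1)$. So $\Phi(t)$, $\Phi(2t)$ and all their derivatives are $G$-functions.

Since $a_n^2\sim1/(\pi n)$, the derivative $\Phi'(t)$ grows logarithmically as $t\to1^-$. Thus $\Phi$ is holomorphic for $|t|<1$ but has no meromorphic extension to $t=1$. Considering first $t=1/2$ and then $t=1$, we see that $1,\Phi(t),\Phi(2t)$ are linearly independent over $\mathbb Q(t)$.

These functions and their derivatives span a finite-dimensional space over $\mathbb Q(t)$. Complete the three functions to a basis by adding derivatives, and apply the theorem. For large $N$, the real number $\Phi(2/N)/\Phi(1/N)$ is irrational, and so is not in $\mathbb Q(i)$.

By Lemma 4, $AJ(\xi)\ne0$ for at least one of $t=1/N$ and $t=2/N$. Fix such a $t$. This proves part 1 of Theorem C.

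### 5.4 Vanishing of the product

Work over $\mathbb C$, and write $\{P\}=[P]-[o]$ for $P\in E$. Then $\{-P\}=-\{P\}$. We first show that
$$\{\iota P\}\times\{\iota P'\}=-\{P\}\times\{P'\}\qquad\text{for all }P,P'\in E.\tag{6}$$

The function field of $(E\times E)/\langle\iota\times\iota\rangle$ is generated by $y_1$, $y_2$ and $w=x_1/x_2$. These satisfy
$$(y_1-w^2y_2)(y_1+w^2y_2)=1-w^4.$$
The field is therefore $\mathbb C(w,\,y_1+w^2y_2)$. So the quotient is rational, and all its points are rationally equivalent.

The rational Chow group of a finite quotient is the invariant part of the Chow group upstairs [F, Example 1.7.6]. Hence the class $\sum_{n=0}^3[(\iota^nP,\iota^nP')]$ is independent of $(P,P')$. Take the alternating sum over $(P,P')$, $(P,o)$, $(o,P')$ and $(o,o)$. This gives $\sum_{n=0}^3\{\iota^nP\}\times\{\iota^nP'\}=0$, which is (6).

By (5), we have $\xi_*[o]=0$, so $W=\xi_*\{Q\}$. Also by (5), $\xi_*\{\iota Q\}=-(\iota\times1)_*W$. Applying the correspondence $\mathrm{id}\times\xi$ to (6), with $P'=Q$, gives
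$$\{\iota P\}\times(\iota\times1)_*W=\{P\}\times W.$$

On the other hand, $n_2\xi=-\xi$ shows that $W$ is a rational combination of cycles $\{P'\}\times[d]$, with $P'\in E$ and $d\in D$. Applying (6) to each term gives
$$\{\iota P\}\times(\iota\times1)_*W=-\{P\}\times W.$$
Thus $\{P\}\times W=0$ for every $P\in E(\mathbb C)$.

If $\operatorname{Jac}(Y_1)$ is isogenous to a power of $E$, then $[p]-[p_0]$ is a rational combination of images of cycles $\{P\}$ under correspondences from $E$ to $Y_1$. Hence $([p]-[p_0])\times W=0$.

### 5.5 The converse

Put $V=[p]-[p_0]$, $S_1=Y_1$ and $C=H^1(Y_1)$. Then $c_1(V)=\mathrm{id}_C$. Suppose that $V\times W=0$.

Both $B_2^1=H^1(E)$ and $A_2^2=H^1(E)\otimes H^1(D)$ have endomorphism algebra $\mathbb Q(i)$. For the second, note that the trace-zero part of $\underline{\operatorname{End}}\,H^1(D)$ is simple of rank 3, whereas the simple constituents of $\underline{\operatorname{End}}\,H^1(E)$ have rank at most 2. So $\Gamma_0=\operatorname{Aut}(\mathbb C/\mathbb Q(i))$ acts trivially on $\Sigma(A_2^2)$ and $\Sigma(B_2^1)$.

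Fix $(\alpha,\beta)$ in the support of $e_1(W)$, and let $\gamma\in\Sigma(C)$. By (A2), there is $\delta\in\{\alpha,\beta\}$ that is not linked to $\gamma$. Choose $\sigma$ with $m(\sigma\delta)=0$. Then $m(\tau\sigma\gamma)=1$ for all $\tau\in\Gamma_0$. Hence
$$L_\gamma=\sum_{\tau\in\Gamma_0}C_{\tau\sigma\gamma}$$
is a subspace of $C^{1,0}$ defined over $\mathbb Q(i)$, and $L_\gamma+\overline{L_\gamma}\supset C_\gamma$.

Summing over $\gamma$ shows that $C^{1,0}$ is defined over $\mathbb Q(i)$. Choose a basis of it in $C\otimes\mathbb Q(i)$. The real and imaginary parts of each basis vector span a Hodge substructure isomorphic to $H^1(E)$. So $C$ is a sum of copies of $H^1(E)$, and $\operatorname{Jac}(Y_1)$ is isogenous to a power of $E$. This completes the proof of Theorem C. $\square$

## 6. Conjecturally, the criterion is exact on Chow groups

The following statement is conditional. Nothing above depends on it.

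**Proposition D.** Let $k=\bar{\mathbb Q}$. Assume GHC, including the usual Hodge conjecture. Assume also the Bloch–Beilinson conjecture that the rational Deligne cycle map is injective for smooth projective varieties over $k$. Then $\rho$ is injective on $CH_0(Y_{k(S)})$. Consequently, for zero-cycles, (A1)–(A3) are necessary and sufficient for $\sum V_l\times W_l=0$.

*Proof.* Let $X$ be $S$ or $Y$. By GHC, $H^*(X)^+$ is the Gysin image from a resolution $T$ of a divisor. By semisimplicity, the projector onto $H^*(X)^+$ lifts to a Hodge morphism $H^*(X)\to H^{*-2}(T)(-1)$. By the Hodge conjecture this lift is algebraic.

The projector is therefore induced by a correspondence $\nu_X$ supported on (a divisor)$\,\times X$. By specialization we may take it to be defined over $k$. By the moving lemma, $\nu_X$ kills zero-cycles over every extension of $k$.

Suppose $\rho(Z)=0$, and let $\mathcal Z$ be a spread of $Z$. Composing $\mathcal Z$ with $1-\nu_S$ and $1-\nu_Y$ gives another spread $\mathcal Z'$ of $Z$. By Lemma 1, the realization of $\mathcal Z$ factors as $f''f'$ through an object $N$ with $N^\circ=0$. The realization of $\mathcal Z'$ is then
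$$\big((1-\nu_S)f''\big)\circ\big(f'(1-\nu_Y)\big).$$
Both factors vanish on cohomology, so the composite is zero by (1). The Bloch–Beilinson conjecture gives $\mathcal Z'=0$, and hence $Z=0$. $\square$
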